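# The Roytenberg–Weinstein $L_\infty$-algebra determines the Courant algebroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roytenberg and Weinstein attached an $L_\infty$-algebra to every Courant algebroid. We prove that its quasi-isomorphism type, with no topology or module structure, determines the base manifold, the bundle, the anchor, the bracket, and the pairing up to an invariant factor. This holds among real-analytic Courant algebroids whose anchor has rank at least two somewhere. It also holds for smooth Courant algebroids whose anchor vanishes nowhere and has rank at least two on a dense set. In the second case every quasi-isomorphism is homotopic to a unique geometric one. The statement fails in anchor rank one.

## 1. Introduction

Base manifolds are connected and second countable, and bundles have positive rank. Let $E\to M$ be a Courant algebroid with anchor $\rho$ and Dorfman bracket $\circ$. We normalize the pairing by $\langle Df,a\rangle=\rho(a)f$, so it is twice the pairing of [RW].

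The main theorem of [RW] says that the complex
$$\ker D\longrightarrow C^\infty(M)\xrightarrow{\,D\,}\Gamma(E)$$
is an $L_\infty$-algebra $\mathrm{RW}(E)$. Its nonzero higher brackets are
$$l_2(a,b)=[a,b]=\tfrac12(a\circ b-b\circ a),\quad l_2(a,f)=\tfrac12\rho(a)f,\quad l_3(a,b,e)=-\tfrac16\big(\langle[a,b],e\rangle+\text{cyclic}\big).$$
The projection onto the Lie algebra
$$\mathfrak h(E)=\Gamma(E)/DC^\infty(M)$$
is a quasi-isomorphism. Hence homotopy classes of $L_\infty$-quasi-isomorphisms $\mathrm{RW}(E)\to\mathrm{RW}(E')$ correspond bijectively to isomorphisms $\mathfrak h(E)\to\mathfrak h(E')$ of abstract real Lie algebras. Neither the pairing nor multiplication by functions descends to $\mathfrak h(E)$. We show that both can nevertheless be recovered.

### Previous results

The construction of [RW] has been truncated to a Lie 2-algebra [R2] and explained by derived brackets [FM, Ge]. It has been extended to higher Courant algebroids [Z] and to dg ringed manifolds [KSSV]. These results all pass from geometry to algebra.

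In the opposite direction, the best results I know concern exact Courant algebroids. They treat the algebra as an extension of $\mathfrak X(M)$ with prescribed kernel and quotient.

- Billig and Neeb [BN] proved that $H^2_{\rm cont}(\mathfrak X(M),\Omega^1/d\Omega^0)\cong H^3(M)\oplus\mathbb R^2$ for compact parallelizable $M$ of dimension at least two. In that case the extension class of $\mathfrak h(E)$ detects the Ševera class.
- Herrera-Carmona and Ortiz [HO] describe the Ševera class through a characteristic class of the corresponding $L_\infty$-extension.

Reconstruction from an *abstract* Lie algebra is classical for vector fields [SP, Am, Gr]. For Lie algebroids, the finite-codimensional subalgebras were studied in [GG], and semisimple Atiyah algebroids are determined by their Lie algebras of sections [GKP]. These theorems concern $C^\infty(M)$-modules and do not apply to $\mathfrak h(E)$. I know of no earlier reconstruction theorem of this kind for Courant algebroids, even exact ones.

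### New results

A **conformal isomorphism** $\Phi:E\to E'$ is a smooth bundle isomorphism, over a diffeomorphism $\varphi$, that preserves anchors and Dorfman brackets and satisfies
$$\langle\Phi a,\Phi b\rangle\circ\varphi=c\,\langle a,b\rangle,\qquad c\text{ nowhere zero},\quad Dc=0.$$
Together with $f\mapsto(cf)\circ\varphi^{-1}$, it defines a strict isomorphism $\mathrm{RW}(E)\to\mathrm{RW}(E')$. So the factor $c$ is an unavoidable ambiguity. Write $\Phi_*$ for the induced map on $\mathfrak h$.

**Theorem.** *Let $E\to M$ and $E'\to M'$ be Courant algebroids, and suppose $\rho$ has rank at least $2$ on a dense subset of $M$. Let $\Psi:\mathfrak h(E)\to\mathfrak h(E')$ be any isomorphism of real Lie algebras. For $a\in\Gamma(E)$, let $a'\in\Gamma(E')$ denote any representative of $\Psi[a]$. Put $U=\{\rho\ne0\}$ and $U'=\{\rho'\neq0\}$.*

**(A)** *There is a unique conformal isomorphism $\Phi:E|_U\to E'|_{U'}$ such that*
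$$\Phi(a)\circ b=a'\circ b\quad\text{on }U',\qquad\text{for all }a\in\Gamma(E),\ b\in\Gamma(E').\tag{1.1}$$

**(B)** *If $\rho$ vanishes nowhere, then $U'=M'$ and $\Psi=\Phi_*$. Thus conformal isomorphisms $E\to E'$ correspond bijectively to homotopy classes of quasi-isomorphisms $\mathrm{RW}(E)\to\mathrm{RW}(E')$.*

**(C)** *If $E$ and $E'$ are real-analytic, then $\Phi$ extends to a conformal isomorphism $E\to E'$, and $\Psi-\Phi_*$ takes values in the centre.*

In (C), sections and isomorphisms are still smooth. The anchors may have arbitrary zeros, and the rank hypothesis need only be checked at one point.

**Corollary 1.** *Under the hypotheses of (B) or (C), the following are equivalent:*

1. *$E$ and $E'$ are conformally isomorphic.*
2. *$\mathrm{RW}(E)$ and $\mathrm{RW}(E')$ are strictly isomorphic.*
3. *$\mathrm{RW}(E)$ and $\mathrm{RW}(E')$ are quasi-isomorphic.*

*The same holds for the two-term truncations $C^\infty(M)\to\Gamma(E)$.*

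**Corollary 2.** *Let $E_\eta\to M$ and $E_{\eta'}\to M'$ be the exact Courant algebroids of closed 3-forms $\eta,\eta'$, with $\dim M\ge2$. Their $L_\infty$-algebras are quasi-isomorphic if and only if $\varphi^*[\eta']=c[\eta]$ for some diffeomorphism $\varphi:M\to M'$ and some $c\in\mathbb R^\times$.*

Section 8 shows that "rank at least 2" cannot be weakened to "rank at least 1". For non-analytic anchors with zeros we prove only (A).

Section 3 adapts the method of finite-codimensional subalgebras from [Am, Gr, GG]. Lemma 5.1 is a formal version of the splitting theorem by Euler-like sections [BBLM].

## 2. Conventions

Write $A=C^\infty(M)$, $\Gamma=\Gamma(E)$, $\mathfrak h=\mathfrak h(E)$ and $L_ab=a\circ b$. Let $\mathfrak m_p\subset A$ be the ideal of a point $p$. Primes mark the corresponding objects for $E'$.

We use the standard identities [R1]. The operator $L_a$ is a derivation of the bracket and of the pairing, and
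$$a\circ(fb)=f\,a\circ b+(\rho(a)f)b,\qquad a\circ b+b\circ a=D\langle a,b\rangle,$$
$$\rho(a\circ b)=[\rho a,\rho b],\qquad \rho D=0,\qquad L_{Df}=0,\qquad a\circ Df=D(\rho(a)f).$$
It follows that
$$L_{fa}=fL_a+a\wedge Df,\qquad\text{where }(a\wedge\xi)b=\langle a,b\rangle\xi-\langle\xi,b\rangle a.\tag{2.1}$$
The image of $\rho^*$ is isotropic, so $\operatorname{rk}E\ge2\operatorname{rk}\rho_p$ for every $p$.

Fix finitely many $e_i,e^i\in\Gamma$ with $a=\sum\langle a,e^i\rangle e_i$ for all $a$. Fix finitely many $w_k\in A$ whose differentials generate $\Omega^1(M)$.

Let $J\subset A$ be the ideal generated by all functions $\rho(a)f$. It is generated by the $\rho(e_i)w_k$, and its zero set is $M\setminus U$. Let $R\subset J\Gamma$ be the submodule generated by $DA$.

We identify subspaces of $\mathfrak h$ with their preimages in $\Gamma$. By the identities above, $R$ is an abelian ideal of $\mathfrak h$.

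## 3. Recovering the points and the anchor

Until Proposition 3.4, $E$ is arbitrary. Put
$$T(a,f,b)=a\circ(fb)-(fa)\circ b=\langle a,Df\rangle b+\langle b,Df\rangle a-\langle a,b\rangle Df .$$
This expression is $A$-trilinear in $(a,Df,b)$. Its values therefore span a submodule $\mathcal T$, contained in the linear span of $\Gamma\circ\Gamma$.

**Lemma 3.1.** *We have $J^s\Gamma\subset\mathcal T+R$ for some $s$. If $\operatorname{rk}E\neq2$, then $R\subset\mathcal T$.*

*Proof.* For $j=\rho(a)f$,
$$jT(a,f,b)-\tfrac12\langle b,Df\rangle T(a,f,a)\equiv j^2b\pmod R.$$
Since $J$ is generated by finitely many such $j$, the first claim follows. The second follows from $\sum_iT(e_i,f,e^i)=(2-\operatorname{rk}E)Df$. ∎

For $p\in U$, let $\mathfrak h_p=\{a:\rho(a)_p=0\}$. For a subalgebra $K\subset\mathfrak h$, define the ideal
$$\mathfrak a(K)=\{f\in A:f\Gamma\subset K\}.$$
Because $(\rho(a)f)b=a\circ(fb)-f(a\circ b)$, this ideal is stable under $\rho(K)$. If $K$ is an ideal, it is stable under $\rho(\Gamma)$. Also $\mathfrak a(\mathfrak h_p)=\mathfrak m_p$.

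**Lemma 3.2.** *Let $K$ be a subalgebra of finite codimension. Assume $R\subset K$ or $\operatorname{rk}E\ne2$.*

*(a) There is a finite-codimensional ideal $I\subset A$ with $IJ^s\subset\mathfrak a(K)$ and $I(\Gamma\circ\Gamma)\subset K+J\Gamma$. In particular, for some finite $S\subset M$ and some $d$,*
$$J^s\prod_{q\in S}\mathfrak m_q^d\subset\mathfrak a(K).\tag{3.1}$$

*(b) Let $p\in U$. If $\mathfrak a(K)$ is stable under a vector field $X$ with $X_p\neq0$, then $\mathfrak a(K)\not\subset\mathfrak m_p$. Consequently $K\subset\mathfrak h_p$ if and only if $\mathfrak a(K)\subset\mathfrak m_p$.*

*Proof.* (a) The kernel $K_1$ of the action of $K$ on $\Gamma/K$ has finite codimension. Hence so does
$$I_0=\{g\in A:\ ge_i\in K_1,\ gw_ke_i\in K_1\text{ for all }i,k\}.$$
Put $I=AI_0$. For $g\in I_0$ and $h\in A$,
$$hg\,T(e_i,w_k,b)=T(ge_i,w_k,hb)\in K.$$
So $I\mathcal T\subset K$, and Lemma 3.1 gives $IJ^s\subset\mathfrak a(K)$.

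Modulo $J\Gamma$ the bracket is $A$-bilinear, and $hg(e_i\circ b)\equiv(ge_i)\circ(hb)\in K$. This gives the second inclusion.

The finite-codimensional maximal ideals of $A$ are the $\mathfrak m_q$. Since $A/I$ is Artinian, (3.1) follows.

(b) By (3.1), there is $g$ with $g(p)\ne0$ and $g\,\mathfrak m_p^d\subset\mathfrak a(K)$. Choose $t\in\mathfrak m_p$ with $(Xt)(p)\ne0$. Then $X^d(gt^d)$ lies in $\mathfrak a(K)$ and is nonzero at $p$. For the last assertion, use stability under $\rho(K)$ and $\mathfrak a(\mathfrak h_p)=\mathfrak m_p$. ∎

**Proposition 3.3.** *The map $p\mapsto\mathfrak h_p$ is a bijection from $U$ onto the set of maximal proper subalgebras of $\mathfrak h$ that have finite codimension and contain no ideal of $\mathfrak h$ of finite codimension.*

*Proof.* The map is injective because $\mathfrak a(\mathfrak h_p)=\mathfrak m_p$. A proper subalgebra $K\supset\mathfrak h_p$ has $\mathfrak a(K)=\mathfrak m_p$, so $K=\mathfrak h_p$ by Lemma 3.2(b). If $N\subset\mathfrak h_p$ were a finite-codimensional ideal, then $\mathfrak a(N+R)\subset\mathfrak m_p$ would be stable under $\rho(\Gamma)$, contradicting the same lemma.

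Conversely, let $K$ be a subalgebra of the stated kind. We first show:

$(*)$ *Every ideal $N$ with $[N,N]\subset K$ lies in $K$.*

Otherwise $\mathfrak h=K+N$. Then $K\cap N$ is an ideal of $\mathfrak h$, and $N/(K\cap N)$ is finite-dimensional. The kernel of the action of $K$ on $N/(K\cap N)$ contains $K\cap N$, so it is normalized by both $K$ and $N$. It is a finite-codimensional ideal inside $K$, a contradiction.

By $(*)$, $R\subset K$, so Lemma 3.2 applies. Suppose $K$ lies in no $\mathfrak h_p$. Then $\mathfrak a(K)$ has no zero in $U$. The factors in (3.1) with $q\in U$ are comaximal with $\mathfrak a(K)$ and can be dropped. The remaining $\mathfrak m_q$ contain $J$. So $J^k\Gamma\subset K$ for some $k$.

For every $k\ge1$, $J^k\Gamma+DA$ is an ideal, and $(J^k\Gamma)\circ(J^k\Gamma)\subset J^{2k}\Gamma$. Repeated use of $(*)$ gives $J\Gamma\subset K$. The finite-codimensional ideal $N=(I+J)\Gamma$ now satisfies $[N,N]\subset K$ by Lemma 3.2(a). So $N\subset K$, a contradiction. ∎

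From now on we assume the hypotheses of the Theorem.

**Proposition 3.4.** *There is a diffeomorphism $\varphi:U\to U'$ with $\Psi(\mathfrak h_p)=\mathfrak h'_{\varphi(p)}$ and $\rho'(a')=\varphi_*\rho(a)$ on $U'$. If $U=M$, then $U'=M'$ and $\mathfrak h$ is perfect.*

*Proof.* Proposition 3.3 defines a bijection $\varphi$. Since $(f-f(p))a\in\mathfrak h_p$,
$$\rho'((fa)')=(f\circ\varphi^{-1})\,\rho'(a')\quad\text{on }U'.\tag{3.2}$$
Near each point of $U'$ some $\rho'(a')$ is nonzero. So $f\circ\varphi^{-1}$ is smooth for all $f\in A$. By symmetry, $\varphi$ is a diffeomorphism. We use it to identify $U'$ with $U$.

Put $X=\rho(a)$ and $Y=\rho'(a')$. These fields have the same zeros in $U$. Apply $\rho'\Psi$ to $a\circ(fa)=(Xf)a+f(a\circ a)$, using (3.2) and $a\circ a\in DA$. The result is $(Yf)Y=(Xf)Y$ for all $f$, so $X=Y$.

In particular $\rho'$ has rank at least 2 somewhere. Hence both $E$ and $E'$ have rank at least 4.

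If $U=M$, then $J=A$ and $\mathcal T=\Gamma$, so $\mathfrak h$ is perfect. For a finite-codimensional ideal $N$, Lemma 3.2(b) shows that $\mathfrak a(N)$ has no zeros. Then (3.1) gives $\mathfrak a(N)=A$, so $N=\mathfrak h$. A point $q\in M'\setminus U'$ would give a proper finite-codimensional ideal $\mathfrak m_q\Gamma'$ of $\mathfrak h'$. So there is no such point. ∎

## 4. Passing to Taylor series

Let $U_0\subset U$ be the set where the rank of $\rho$ is locally constant. It is open and dense in $M$, and the rank there is at least 2.

Fix $p\in U_0$, of rank $r$. Choose coordinates $(x_1,\dots,x_r,y)$ centred at $p$ such that $\rho(E)=\rho'(E')$ is spanned by the $\partial_i=\partial/\partial x_i$. Put
$$B=\mathbb R[[y]],\qquad O=B[[x]],\qquad W=\bigoplus_iO\partial_i,\qquad\Omega=\bigoplus_iO\,Dx_i .$$
A hat denotes the Taylor series at $p$. By Borel's theorem, $\hat\Gamma$ is a free $O$-module.

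We identify $D:O\to\Omega$ with the de Rham differential $d$ in the variables $x$. By the formal Poincaré lemma, $DO$ is closed in the topology defined by the maximal ideal of $O$. So $\hat{\mathfrak h}=\hat\Gamma/DO$ is a Hausdorff topological Lie algebra.

**Lemma 4.1.** *There is a continuous Lie algebra isomorphism $\hat\Psi:\hat{\mathfrak h}\to\hat{\mathfrak h}'$, commuting with the anchors, such that $[\widehat{a'}]-\hat\Psi[\hat a]$ is central for every $a\in\Gamma$.*

*Proof.* Let $\Gamma_c$ be the space of sections with compact support in $U$. For $k\geq1$, consider
$$K=\Psi^{-1}(\mathfrak m_p^k\Gamma'+D'A').$$
This is a finite-codimensional subalgebra contained in no $\mathfrak h_q$ with $q\ne p$. By Lemma 3.2, for some $d$ the ideal $\{g:g\,\mathfrak m_p^d\subset\mathfrak a(K)\}$ has no zero in $U$. It therefore contains a function equal to 1 on any given compact subset of $U$. Hence $\Gamma_c\cap\mathfrak m_p^d\Gamma\subset K$.

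So the map $\Gamma_c\to\hat{\mathfrak h}'$, $a\mapsto[\widehat{a'}]$, is $\mathfrak m_p$-adically continuous. It kills $DC_c^\infty(U)$. It therefore induces a continuous homomorphism $\hat\Psi$, which commutes with the anchors.

The image of $\hat\Psi$ is an ideal, because $\Gamma_c$ gives an ideal of $\mathfrak h$ and $\mathfrak h'\to\hat{\mathfrak h}'$ is onto. The image contains an element $u$ with anchor $\partial_1$. In a frame, $L'_u$ is $\partial_1$ plus a matrix, so it is surjective on $\hat\Gamma'$. Hence $\hat\Psi$ is onto and $\hat{\mathfrak h}'$ is perfect.

For $a\in\Gamma$ and $b\in\Gamma_c$, the elements $[\widehat{a'}]$ and $\hat\Psi[\hat a]$ have the same bracket with $\hat\Psi[\hat b]$, namely $\hat\Psi[\widehat{a\circ b}]$. Their difference is thus central.

Apply the same construction to $\Psi^{-1}$. Both composites are the identity modulo the centre. An endomorphism of a perfect Lie algebra with this property is the identity. ∎

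## 5. Formal rigidity

Let $G=\ker\rho/\Omega$, where the kernel is taken in $\hat\Gamma$. This is a free $O$-module with a nondegenerate pairing.

Call $\varepsilon\in\hat\Gamma$ an **Euler element** if $\rho(\varepsilon)=\sum x_i\partial_i$ and $L_\varepsilon$ acts as zero on $G/(x)G$. Such elements exist. Indeed, if $\rho(v_i)=\partial_i$, then (2.1) shows that $\sum x_iv_i$ is one.

**Lemma 5.1.** *An Euler element $\varepsilon$ gives a decomposition*
$$\hat\Gamma=\bigoplus_iOu_i\ \oplus\ (O\otimes_B\mathfrak g)\ \oplus\ \Omega$$
*with the following properties:*

- *$\rho(u_i)=\partial_i$, so that $\langle u_i,Dx_j\rangle=\delta_{ij}$.*
- *$\mathfrak g\subset\ker\rho$ is a Lie algebra over $B$, free as a module, with a nondegenerate $B$-valued pairing.*
- *All other pairings and brackets among the $u_i$, $\mathfrak g$ and the $Dx_i$ vanish.*
- *$L_\varepsilon$ acts on $u_i$, $\mathfrak g$, $Dx_i$ by $-1$, $0$, $1$ respectively.*

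*Proof.* Put $L=L_\varepsilon$. We have $L\,Dx_i=Dx_i$. Hence $(L-k)(L-k-1)=0$ on $(x)^k\ker\rho/(x)^{k+1}\ker\rho$. By completeness, $L+1$ and $L+2$ are invertible on $\ker\rho$.

For a lift $v_i$ of $\partial_i$ we have $(L+1)v_i\in\ker\rho$. So $v_i$ can be corrected to a lift $u_i$ with $Lu_i=-u_i$. The series $\langle u_i,u_j\rangle$ is homogeneous of degree $-2$ in $x$, so it vanishes. The element $u_i\circ u_j\in\ker\rho$ is killed by $L+2$, so it vanishes too.

Let $N\cong G$ be the orthogonal complement of all the $u_i$ and $Dx_i$. The operators $L_{u_i}$ commute and preserve $N$, so they define a formal flat connection in the $x$-directions. Hence $N=O\otimes_B\mathfrak g$, where $\mathfrak g\cong N/(x)N$ is their joint kernel.

Since $[L,L_{u_i}]=-L_{u_i}$, the operator $L$ preserves $\mathfrak g$. It vanishes there because $\varepsilon$ is an Euler element.

For $\gamma,\delta\in\mathfrak g$, both $\langle\gamma,\delta\rangle$ and $\gamma\circ\delta$ are horizontal. Moreover $\gamma\circ u_i=0$, so $\gamma\circ\delta$ is orthogonal to the $u_i$. It has zero anchor, so it lies in $\mathfrak g$. The bracket on $\mathfrak g$ is skew and $B$-bilinear because $DB=0$. ∎

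Writing $f\partial_i$ for $fu_i$, we obtain
$$\hat{\mathfrak h}=W\ltimes\big((O\otimes_B\mathfrak g)\oplus\Omega/dO\big).$$
Here $W$ acts by Lie derivatives, $\Omega/dO$ is central in the second factor, and
$$[f\gamma,h\delta]=fh[\gamma,\delta]+\langle\gamma,\delta\rangle\,h\,df.\tag{5.1}$$

The eigenspaces of $\operatorname{ad}\varepsilon$ give a weight decomposition $\hat{\mathfrak h}=\prod_{k\ge-1}\hat{\mathfrak h}_k$. The lowest weight in $\Omega/dO$ is 2, with weight space $\Lambda=\bigoplus_{i<j}B\,x_idx_j$.

Since $d$ embeds $\Omega/dO$ in the 2-forms, the centralizer of $\partial_1,\dots,\partial_r$ is
$$\hat{\mathfrak h}_{-1}\oplus\mathfrak g\oplus\Lambda,\qquad\text{in weights }-1,\ 0,\ 2.\tag{5.2}$$
Thus an element of weight $1$, or of weight at least $3$, is determined by its brackets with the $\partial_i$.

The centre of $\hat{\mathfrak h}$ has weight zero, so it lies in the centre of $\mathfrak g$. Hence
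$$L_z=0\text{ on }\hat\Gamma\quad\text{whenever }[z]\text{ is central in }\hat{\mathfrak h}.\tag{5.3}$$

**Proposition 5.2.** *$\hat\Psi$ is induced by an $O$-linear isomorphism $\hat\Phi:\hat\Gamma\to\hat\Gamma'$ that preserves anchors and Dorfman brackets and multiplies the pairing by some $c\in B^\times$.*

*Proof.* **Step 1: the gradings match.** Let $\varepsilon$ be an Euler element and let $\varepsilon'$ represent $\hat\Psi[\varepsilon]$. We claim that $\varepsilon'$ is an Euler element.

The kernel of the anchor in $\hat{\mathfrak h}$ has only nonnegative weights. Through $\hat\Psi$ it maps continuously onto the finite-dimensional space $G'/((x)+(y)^n)G'$, for each $n$. So $L'_{\varepsilon'}$ is diagonalizable on this space, with nonnegative eigenvalues.

It is also skew for the nondegenerate $B/(y)^n$-valued pairing. An eigenvector with positive eigenvalue would be orthogonal to everything. So the operator is zero for every $n$, which proves the claim.

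Apply Lemma 5.1 to $\varepsilon$ and $\varepsilon'$. Then $\hat\Psi$ preserves weights. Since it commutes with anchors, $\hat\Psi(b\partial_i)=b\partial_i$ for $b\in B$.

**Step 2: construction of $\hat\Phi$.** By (5.2), $\hat\Psi$ restricts to a Lie algebra isomorphism $\psi:\mathfrak g\to\mathfrak g'$ and a linear isomorphism $\theta:\Lambda\to\Lambda$.

Bracketing with the $\partial_k$ shows that $\hat\Psi(x_i\gamma)=x_i\psi(\gamma)$. The relation $[b\partial_1,x_1\gamma]=b\gamma$ then shows that $\psi$ is $B$-linear.

For $X$ in the weight-zero part $W_0=\mathfrak{gl}_r(B)$ of $W$, write $\hat\Psi X=X+\zeta(X)$ with $\zeta(X)\in\mathfrak g'$. Since $\mathfrak g'$ commutes with $\Lambda$, the map $\theta$ is $W_0$-equivariant. The element $b\sum x_i\partial_i$ acts on $\Lambda$ by $2b$, so $\theta$ is $B$-linear. As $\bigwedge^2(\mathbb R^r)^*$ is a nonzero absolutely irreducible $\mathfrak{gl}_r$-module, $\theta$ is multiplication by some $c\in B^\times$.

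By (5.1),
$$[x_1\gamma,x_2\delta]-[x_2\gamma,x_1\delta]=\langle\gamma,\delta\rangle(x_2dx_1-x_1dx_2).$$
Applying $\hat\Psi$ gives $\langle\psi\gamma,\psi\delta\rangle=c\langle\gamma,\delta\rangle$.

Define $\hat\Phi$ $O$-linearly by
$$u_i\mapsto u_i',\qquad\gamma\mapsto\psi\gamma,\qquad Dx_i\mapsto cD'x_i.$$
It preserves anchors and multiplies the pairing by $c$. It preserves brackets of generators, and hence all brackets by the Leibniz rules.

Composing with its inverse, we may assume that $\hat\Psi$ is an automorphism with $\psi=\mathrm{id}$ and $\theta=\mathrm{id}$. It remains to show that $\hat\Psi=\mathrm{id}$.

**Step 3: weights 0 and 1.** Let $z=\zeta(bx_i\partial_i)$. Bracketing with the $\partial_k$ gives
$$\hat\Psi(bx_i^2\partial_i)=bx_i^2\partial_i+2x_iz.$$
Choose $j\ne i$, which is possible because $r\ge2$. Apply $\hat\Psi$ to $[bx_i^2\partial_i,x_j\gamma]=0$. The $\Lambda$-component of the result is $2\langle z,\gamma\rangle x_jdx_i$. It vanishes for all $\gamma$, so $z=0$.

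For $i\neq j$, the relation $[x_i\partial_i,bx_i\partial_j]=bx_i\partial_j$ now gives $\zeta(bx_i\partial_j)=0$. So $\hat\Psi$ is the identity in weight 0. By (5.2) it is the identity in weight 1 as well.

**Step 4: higher weights.** In weight 2, $\hat\Psi-\mathrm{id}$ induces a $\mathfrak{gl}_r(\mathbb R)$-equivariant map $\hat{\mathfrak h}_2/\Lambda\to\Lambda$.

Write $S^k$ and $\bigwedge^k$ for the symmetric and exterior powers of $(\mathbb R^r)^*$. The source is a sum of copies of $S^3\otimes\mathbb R^r$ and $S^2$. The target is a sum of copies of $\bigwedge^2$. We have $\operatorname{Hom}_{\mathfrak{gl}_r}(S^2,\bigwedge^2)=0$, and Pieri's rule gives $\operatorname{Hom}_{\mathfrak{gl}_r}(S^3,S^1\otimes\bigwedge^2)=0$. So the map is zero.

Induction using (5.2) shows that $\hat\Psi$ is the identity in every weight. Continuity finishes the proof. ∎

## 6. Proof of (A) and (B)

For each $p\in U_0$ we now have a formal isomorphism $\hat\Phi_p$. By Lemma 4.1 and (5.3), the Taylor series of $L'_{a'}$ at $p$ is $L'_{\hat\Phi_p\hat a}$, for every $a\in\Gamma$.

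For $f\in A$, put
$$Q(a,f)=L'_{(fa)'}-fL'_{a'}.$$
By (3.2), this is a smooth bundle endomorphism of $E'|_U$. By (2.1), its Taylor series at $p\in U_0$ is $\hat\Phi_p\hat a\wedge D'\hat f$.

Near $p$, choose $f_1,f_2$ with $D'f_1,D'f_2$ pointwise independent. The bundle map $v\mapsto(v\wedge D'f_1,v\wedge D'f_2)$ is injective, so it has a smooth left inverse. Apply this inverse to $(Q(a,f_1),Q(a,f_2))$. The result is a smooth section whose Taylor series at every nearby point $q$ is $\hat\Phi_q\hat a$.

The constant terms of the $\hat\Phi_q$ therefore form a smooth bundle isomorphism $\Phi$ over $U_0$, with Taylor series $\hat\Phi_q$. It is a conformal isomorphism, it satisfies (1.1) on $U_0$, and
$$Q(a,f)=\Phi a\wedge D'f.\tag{6.1}$$

This also gives uniqueness. Condition (1.1) forces $\rho'(\Phi a)=\rho'(a')$, so the base map must be $\varphi$. It then implies (6.1), which determines $\Phi$ on the dense set $U_0$. In particular, the map obtained from $\Psi^{-1}$ is $\Phi^{-1}$.

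**Lemma 6.1.** *Let $M_1=U$. Alternatively, if $\varphi$ extends to a diffeomorphism identifying $M$ with $M'$, let $M_1=M$. For every function $j=\rho(b)f$, there is $k$ such that $j^k\Phi$ and $j^k\Phi^{-1}$ extend smoothly to $M_1$.*

*Proof.* All $Q(a,f)$ are smooth on $M_1$. Work on $U_0\cap\{j\ne0\}$. Call a function, section or bundle map *regular* if its product with some power of $j$ is the restriction of a smooth one on $M_1$.

Put $\xi=D'f$. Evaluating (6.1) on $b'$ gives
$$\Phi a=\sigma(a)+\lambda(a)\xi,\qquad\sigma(a)=-j^{-1}Q(a,f)b',\qquad\lambda(a)=j^{-1}\langle\Phi a,b'\rangle .$$
The bundle map $\sigma$ is regular, since its values on the $e_i$ are. We have $\langle\xi,\xi\rangle=0$ and $\langle\Phi a,\xi\rangle=\rho(a)f$. Hence
$$c\langle a_1,a_2\rangle=\langle\sigma a_1,\sigma a_2\rangle+\lambda(a_1)\rho(a_2)f+\lambda(a_2)\rho(a_1)f.\tag{6.2}$$

The Gram determinant of $b,Df$ is $-j^2$. So the orthogonal projection $\pi$ onto their orthogonal complement is regular. Now use (6.2) three times.

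1. Take $a_1=\pi e_i$, $a_2=\pi e^i$ and sum over $i$. This shows that $(\operatorname{rk}E-2)c$, and hence $c$, is regular.
2. Take $a_1=a_2=b$. This shows that $\lambda(b)$ is regular.
3. Take $a_2=b$. This shows that $\lambda$ is regular.

So $\Phi$ is regular. One more factor of $j$ makes the resulting equality valid on all of $U_0$. The same argument applies to $\Phi^{-1}$. ∎

At each point of $U$ some $j$ is nonzero. So $\Phi$ and $\Phi^{-1}$ extend smoothly over $U$, as does
$$c=\frac1{\operatorname{rk}E}\sum_i\langle\Phi e_i,\Phi e^i\rangle.$$
All identities persist by continuity, and $c$ is nowhere zero because $\Phi$ is invertible. This proves (A).

If $U=M$, then $U'=M'$ by Proposition 3.4. By (1.1), the homomorphisms $\Psi$ and $\Phi_*$ agree modulo the centre, so they agree on commutators. Since $\mathfrak h$ is perfect, $\Psi=\Phi_*$. Together with uniqueness in (A), this proves (B). ∎

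## 7. Zeros of an analytic anchor: proof of (C)

We use the division theorem of Łojasiewicz [Ma, Ch. VI]:

> Let $j$ be real-analytic and $h$ smooth on an open subset of $\mathbb R^n$. If the Taylor series of $j$ divides that of $h$ at every point, then $h=jg$ for a smooth function $g$.

Assume $E$ and $E'$ are analytic. Then $U$ and $U'$ are dense. Near each point of $M$, some function $j=\rho(b)f$ is analytic with nonzero Taylor series.

### 7.1. Extending the diffeomorphism

Let $g=f'\circ\varphi$, with $f'\in A'$. By (3.2) for $\Psi^{-1}$, each $g^k\rho(b)$ extends smoothly to $M$. Hence so does $h_k=jg^k$, and $h_1^k=j^{k-1}h_k$.

The ring of formal power series is factorial. At each point where $j$ is as above, $\hat\jmath^{\,k-1}$ divides $\hat h_1^k$ for all $k$, so $\hat\jmath$ divides $\hat h_1$. By the division theorem, $g$ extends smoothly to $M$.

By symmetry, $\varphi^*$ is an algebra isomorphism $A'\to A$. So $\varphi$ extends to a diffeomorphism, and we identify $M'=M$.

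### 7.2. Reduction to lattices

Fix any point of $M$. From now on, $O=\mathbb R[[x_1,\dots,x_n]]$ is its ring of Taylor series, with $n=\dim M$, and $F$ is the fraction field of $O$.

By Lemma 6.1, $\Phi^{\pm1}$ and $c^{\pm1}$ have Taylor expansions over $F$. Their identities hold over $F$, as one sees by clearing denominators. Use $\Phi$ to regard $\hat\Gamma$ and $\hat\Gamma'$ as submodules of $\mathcal E=F\otimes_O\hat\Gamma'$.

Give $\mathcal E$ the operations of $E'$, now written without primes. Then $\hat\Gamma'$ is self-dual, and the dual of $\hat\Gamma$ is $c^{-1}\hat\Gamma$. By the division theorem, it suffices to prove $\hat\Gamma=\hat\Gamma'$ at every point.

Call $z\in\mathcal E$ *closed* if $L_z=0$. A closed element satisfies
$$\rho(z)=0,\qquad L_uz=D\langle u,z\rangle\quad(u\in\mathcal E).\tag{7.1}$$
By (1.1), every element of either of $\hat\Gamma,\hat\Gamma'$ differs from an element of the other by a closed element.

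Let $\Omega_F$ be the $F$-span of the $Dx_i$. It is isotropic, lies in $\ker\rho$, and is preserved by every $L_u$.

Fix a prime element $t\in O$. Let $V=O_{(t)}$, with valuation $v$ and residue field $\kappa$. Put $P=V\hat\Gamma$ and $P'=V\hat\Gamma'$. Since $O$ is the intersection of the rings $O_{(t)}$, it suffices to prove $P=P'$.

If the Taylor series of some $j=\rho(b)f$ is prime to $t$, this follows from Lemma 6.1. So put
$$\Theta=\bigoplus_iV\partial_i,\qquad\Theta_{\log}=\{X\in\Theta:Xt\in tV\},$$
and assume $\rho(P)=\rho(P')\subset t\Theta\subset\Theta_{\log}$. Each element of $\Theta_{\log}$ induces a derivation of $\kappa$.

**Lemma 7.1.** *Let $Y\in\Theta_{\log}$ induce a nonzero derivation of $\kappa$. Let $C$ be a finitely generated $V$-module with an additive operator $\nabla$ satisfying $\nabla(fz)=(Yf)z+f\nabla z$. Let $C\to N$ be $V$-linear. Then every $O$-submodule $N_0\subset N$ contained in the image of $\ker\nabla$ is zero.*

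*Proof.* Replace $C$ by the $V$-span of the horizontal elements that map into $N_0$, and replace $N$ by $VN_0$. Both are finitely generated. If $N_0\ne0$, there is a $V$-linear map $\ell:N\to\kappa$ that is nonzero on $N_0$.

The horizontal vectors of the finite-dimensional $\kappa$-space $C/tC$ form a finite-dimensional space over the field of constants $\kappa^Y$. Hence $\ell(N_0)$ lies in a finite-dimensional $\kappa^Y$-subspace of $\kappa$.

On the other hand, $\ell(N_0)$ is stable under multiplication by a coordinate $x_i$ with $Yx_i\neq0$ in $\kappa$. In characteristic zero, such an element is transcendental over $\kappa^Y$. This is a contradiction. ∎

By analyticity, $\rho(\mathcal E)$ has dimension at least 2 over $F$. The saturated submodule $\rho(\mathcal E)\cap\Theta$ of $\Theta$ therefore reduces modulo $t$ to a subspace of dimension at least 2. On that subspace, the functional $Y\mapsto Yt\bmod t$ has nonzero kernel.

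So we can fix $u_0\in\mathcal E$ whose anchor $Y$ satisfies the hypothesis of Lemma 7.1. By (7.1), closed elements are horizontal for $L_{u_0}$ on $\mathcal E/\Omega_F$.

Let $C\subset\mathcal E/\Omega_F$ be the $V$-span of the closed elements of $P+P'$. Apply the lemma with $N_0$ the image of $\hat\Gamma$ in $\mathcal E/(P'+\Omega_F)$. We obtain
$$P\subset P'+\Omega_F.\tag{7.2}$$

### 7.3. Equality of the lattices

Let $m\ge0$ be maximal with $\rho(P)\subset t^m\Theta_{\log}$. Call an element of $P$ or $P'$ *leading* if its anchor is not in $t^{m+1}\Theta_{\log}$.

**Lemma 7.2.** *If $e\in P'$ is leading and $a\in P$ satisfies $\langle e,a\rangle\in V$, then $a\in P'$.*

*Proof.* Put $u=t^{-m}e$ and $X=\rho(u)$. Define
$$\Omega_{\log}=\sum_iV\,Dx_i+V\,\frac{Dt}t,\qquad\Sigma=t^{-m}\Omega_{\log}.$$
By the choice of $m$ and the self-duality of $P'$, we have $\Sigma\subset P'$. Also $D(t^{-m}V)\subset\Sigma$. The formulas
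$$L_uDx_i=D(Xx_i),\qquad L_u(Dt/t)=D(Xt/t)\tag{7.3}$$
show that $L_u\Sigma\subset\Sigma$.

Let $\mathcal Z$ be the set of closed $z\in P+P'$ with $\langle e,z\rangle\in V$. Let $C=(V\mathcal Z+\Sigma)/\Sigma$. This is a finitely generated $V$-module, and by (7.1) the elements of $\mathcal Z$ are $L_u$-horizontal in it.

Let $N_0\subset\mathcal E/P'$ be the image of the $O$-module $\{a\in\hat\Gamma:\langle e,a\rangle\in V\}$. Every element of $N_0$ is the image of an element of $\mathcal Z$ under $C\to\mathcal E/P'$. It suffices to show that $N_0=0$.

If $X$ induces a nonzero derivation of $\kappa$, this is Lemma 7.1.

Otherwise $X=tX_0$ with $X_0\in\Theta$. Since $e$ is leading, $X_0t$ is a unit. Rescaling $e$ by a unit, we may assume $Xt=t$. Then $XV\subset tV$, and (7.3) gives $L_u\Omega_{\log}\subset t\Omega_{\log}$. Consequently $L_u$ acts as the scalar $k$ on each of
$$t^k\Omega_{\log}/t^{k+1}\Omega_{\log}\quad(k\in\mathbb Z),\qquad\qquad t^kC/t^{k+1}C\quad(k\ge0).$$

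Consider the finite-length module $C_0=C\cap(\Omega_F/\Sigma)$. By the first family of quotients, it is killed by a polynomial in $L_u$ whose roots are negative. For large $k$ it embeds in $C/t^kC$, so it is also killed by a polynomial whose roots are nonnegative. Hence $C_0=0$.

Thus $C$ embeds in $\mathcal E/\Omega_F$. There its generators $\mathcal Z$ are horizontal for $L_{u_0}$. Lemma 7.1, applied with $Y$, gives $N_0=0$. ∎

We can now finish. Interchanging $E$ and $E'$ if necessary, assume $v(c)\ge0$. Then $\langle P,P\rangle\subset V$.

Choose a leading $a\in P$. By (7.2), write $a=e+\omega$ with $e\in P'$ and $\omega\in\Omega_F$. The element $e$ is leading, and
$$0=\langle\omega,\omega\rangle=\langle a,a\rangle-2\langle e,a\rangle+\langle e,e\rangle .$$
So $\langle e,a\rangle\in V$, and Lemma 7.2 gives $a\in P'$. Applying the lemma again, with $a$ in place of $e$, gives $P\subset P'$.

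Dualizing gives $P\subset P'\subset c^{-1}P$, and the two successive quotients have equal length. Thus $P'/P$ is killed by $c$ and has length $\frac12v(c)\operatorname{rk}E$.

By Lemma 7.2 with $E$ and $E'$ interchanged, the functional $c^{-1}\langle a,\cdot\rangle$ embeds $P'/P$ in $F/V$. So $P'/P$ is cyclic, and its length is at most $v(c)$. Since $\operatorname{rk}E\ge4$, this forces $v(c)=0$ and $P=P'$.

Hence $\Phi$ and $\Phi^{-1}$ extend smoothly over $M$. By continuity, $\Phi$ is a conformal isomorphism and (1.1) holds everywhere. So $\Psi-\Phi_*$ has central values. This proves (C). ∎

## 8. The corollaries and sharpness

**Proof of Corollary 1.** The implications (1)⇒(2)⇒(3) follow from Section 1. A quasi-isomorphism of either the three-term or the two-term algebras induces an isomorphism of their degree-zero homology Lie algebras, which are $\mathfrak h(E)$ and $\mathfrak h(E')$. Parts (B) and (C) then give (1). ∎

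**Proof of Corollary 2.** The anchor is surjective, so (B) applies and conformal factors are constant. The map $X+\alpha\mapsto X+c\alpha$ is a conformal isomorphism $E_\eta\to E_{c\eta}$ with factor $c$. So a conformal isomorphism $E_\eta\to E_{\eta'}$ with factor $c$ exists over $\varphi$ exactly when an ordinary isomorphism $E_{c\eta}\to E_{\eta'}$ does. By Ševera's classification [Š], this means $\varphi^*[\eta']=c[\eta]$. ∎

**Rank one does not suffice.** Let $\beta$ be a nondegenerate symmetric form on $\mathbb R^2$. Over $M=\mathbb R$, consider $E_\beta=T\mathbb R\oplus\mathbb R^2\oplus T^*\mathbb R$, with the natural pairing and the bracket
$$(X+v+\alpha)\circ(Y+w+\gamma)=[X,Y]+(Xw-Yv)+\big(\mathcal L_X\gamma+\beta(dv,w)\big).$$
This Courant algebroid is analytic, and its anchor has constant rank one. Every 1-form on $\mathbb R$ is exact, so
$$\mathfrak h(E_\beta)=\mathfrak X(\mathbb R)\ltimes C^\infty(\mathbb R,\mathbb R^2)$$
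does not depend on $\beta$. All the algebras $\mathrm{RW}(E_\beta)$ are therefore quasi-isomorphic.

For $\beta$ positive definite the pairing has signature $(3,1)$, and for $\beta$ split it has signature $(2,2)$. These two Courant algebroids are not conformally isomorphic.
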